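# Monotone-Independent Mpemba Effects: A Sharp Criterion for Convex Resource Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

A Mpemba crossing seen with one resource monotone can be absent for another. We determine when the late-time order is the same for all of them. We consider Markovian free dynamics in any finite-dimensional convex resource theory, under an interiority condition that holds for athermality and asymmetry whenever the steady state has full rank. To each pair of initial states we assign an index. If it is below one, all monotones are ordered after a common finite time. If it is above one, a single continuous, convex and faithful monotone violates this order at arbitrarily late times. Detailed balance is not required, and the spectrum may be degenerate, complex or defective. For athermality and asymmetry, the index involves the slowest mode of every symmetry sector. In these theories, a dynamics with a unique full-rank steady state can reverse all convex monotones by a fixed margin exactly when one resourceful sector contains two decay rates or a Jordan block. To cover thermal operations, we prove that they include every covariant Gibbs-preserving channel near complete thermalization.

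## I. Introduction

A system that starts farther from equilibrium can overtake one that starts closer, a phenomenon named after Mpemba [1]. Lu and Raz traced its Markovian version to a small overlap with the slowest relaxation mode [2]. Their mechanism was later carried over to open quantum systems [3,4], and an analogous effect was found in symmetry restoration [5].

Summer *et al.* described these effects jointly as crossings of a resource monotone $M$ under free dynamics [6]. They proposed one criterion for all resource theories: if $M(\rho_1)>M(\rho_2)$, the curves cross when $\rho_1$ has the smaller overlap with the slowest resourceful mode present in $\rho_2$. They also showed that crossings can depend on $M$. The overlap criterion does not involve $M$, so it cannot resolve this dependence. We show in Sec. IV A that, as stated, it can fail even for the relative entropy of asymmetry.

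The closest earlier result is due to Van Vu and Hayakawa [7]. They showed that a reversal of thermomajorization is equivalent to a crossing of all monotones within a bounded time. For classical chains with detailed balance they derived a long-time criterion, since applied to strong Mpemba effects [8], and showed that a smaller overlap is insufficient. For general resource theories, Jin, Zhang and Fan studied when relaxation breaks the convertibility order [9]. They proposed its reversal as a stronger notion, but developed the weaker one. Other work compares particular quantum divergences and asymmetry monotones [10,11]. We know of no long-time criterion for all monotones that covers quantum coherence, asymmetry, or dynamics without detailed balance.

We give such a criterion in Sec. II. Sections III and IV apply it to the thermal and symmetry Mpemba effects. Section V characterizes the dynamics that can reverse all convex monotones, and Sec. VI states what remains open. The proofs are in the appendices.

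### A. Resource Theories

We work in finite dimension. The free operations [12] form a compact convex set $\mathscr O$ of channels that contains the identity and is closed under composition. Write $\mathcal R_\sigma[X]=\mathrm{Tr}[X]\,\sigma$. The free states are $\mathscr F=\{\sigma:\mathcal R_\sigma\in\mathscr O\}$, a set that free operations preserve. We write $\rho\to\sigma$ if a free operation maps $\rho$ to $\sigma$.

A *monotone* is a nonnegative function that vanishes on $\mathscr F$ and does not increase under $\mathscr O$. We call it *regular* if it is continuous, convex and zero only on $\mathscr F$. The relative entropies of athermality and of asymmetry are regular.

Two states evolve as $\rho_i(t)=e^{t\mathcal L}[\rho_i]$. We use two assumptions.

- **(A1)** The maps $e^{t\mathcal L}$, $t\ge0$, are free, and each $\rho_i(t)$ converges to a free state $\pi_i$.
- **(A2)** The channel $\mathcal R:=\mathcal R_{\pi_1}$ lies in the relative interior of $\mathscr O$.

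The limits $\pi_1$ and $\pi_2$ may differ. Let $\mathscr V$ be the real span of differences of free operations. Then (A2) says that $\mathcal R+\Delta$ is free for all small $\Delta\in\mathscr V$.

The following *standard theories* each come with a compact group $G$, acting by unitary channels $\mathcal U_g$.

1. All channels that fix a full-rank state $\pi$, such as the Gibbs-preserving channels. Here $G$ is trivial.
2. Thermal operations at $0<\beta<\infty$, including their limits, or the larger set of covariant Gibbs-preserving channels. Here $\pi$ is the Gibbs state and $G$ is the closure of the time translations.
3. All $G$-covariant channels, which define the theory of asymmetry.

**Lemma 1.** *Let $\pi_1\in\mathscr F$ have full rank. Then (A2) holds whenever $\mathscr O$ consists of all channels in an affine space, and it holds for thermal operations. In the standard theories, $\mathscr V$ consists of all Hermiticity-preserving, trace-annihilating, $G$-covariant maps $\Delta$, with the additional condition $\Delta[\pi]=0$ in cases 1 and 2.*

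The statement about thermal operations is the nontrivial part, because they generally form a strict subset of the covariant Gibbs-preserving channels [13]. Appendix A shows that the two sets coincide near $\mathcal R$. This is a finite-temperature analogue of Watrous's theorem on unital channels near the completely depolarizing channel [14].

## II. The monotone-independent Mpemba effect

### A. From Crossings to Convertibility

At a fixed time, all monotones are ordered exactly when one state can be converted into the other [12,15]. Along a trajectory, each monotone could conceivably cross at its own time, with no time common to all. Our first result excludes this.

**Theorem 1.** *Assume (A1). Let $S\subset[0,\infty)$ be a closed set of times at which $\rho_2(t)\not\to\rho_1(t)$. Then there is one regular monotone with $M(\rho_1(t))>M(\rho_2(t))$ for all $t\in S$.*

The proof is in Appendix B. Taking $S=[0,\infty)$ shows that, if conversion is never possible, some regular monotone never crosses.

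Taking for $S$ a divergent sequence gives an equivalence. Every regular monotone eventually satisfies $M(\rho_1(t))\le M(\rho_2(t))$ if and only if $\rho_2(t)\to\rho_1(t)$ for all large $t$. Thus the common time bound that is part of the statement in Ref. [7] is automatic.

### B. The Mpemba Index

Set $X_1=\rho_1-\pi_1$ and define

$$
\gamma(\Delta)=\min\{c\ge0:\Delta\in c\,(\mathscr O-\mathcal R)\},\qquad \Delta\in\mathscr V, \tag{1}
$$

$$
\eta(t)=\min\{\gamma(\Delta):\Delta\in\mathscr V,\ \Delta[\rho_2(t)]=\rho_1(t)-\pi_1\}, \tag{2}
$$

with $\min\emptyset=\infty$. By convexity, $\eta(t)\le c$ means that

$$
\rho_1(t)=c\,\Phi[\rho_2(t)]+(1-c)\,\pi_1\quad\text{for some }\Phi\in\mathscr O. \tag{3}
$$

In particular, $\rho_2(t)\to\rho_1(t)$ exactly when $\eta(t)\le1$.

Both states become free as $t\to\infty$, so their limits say nothing about $\eta(t)$. We instead take the limit of the set of maps that connect them.

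Split the generator as $\mathcal L=\mathcal L_o+\mathcal L_d$. The oscillating part $\mathcal L_o$ acts as $i\,\mathrm{Im}\,\lambda$ on the generalized eigenspace of each eigenvalue $\lambda$. The decaying part $\mathcal L_d$ commutes with it, has real spectrum and contains all Jordan blocks. The closure of the group $\mathcal T_t=e^{t\mathcal L_o}$ is a torus $\mathbb T$. Consider the affine spaces

$$
\mathscr I_t=\{\Delta\in\mathscr V:\Delta\, e^{t\mathcal L_d}[\rho_2]=e^{t\mathcal L_d}[X_1]\}. \tag{4}
$$

Appendix C shows that they converge to an affine space $\mathscr I_\infty$, which may be empty and is obtained by finite linear algebra. Define

$$
\eta_\infty(\mathcal T)=\min_{\Delta\in\mathscr I_\infty}\gamma(\mathcal T\Delta\mathcal T^{-1}),\qquad
\eta_+=\max_{\mathbb T}\eta_\infty,\qquad \eta_-=\min_{\mathbb T}\eta_\infty. \tag{5}
$$

We call $\eta_+$ the *Mpemba index*. The following is our main result.

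**Theorem 2.** *Assume (A1) and (A2). If $\mathscr I_\infty$ is empty, then $\eta(t)$ tends to infinity. Otherwise $\eta_\infty$ is continuous and*

$$
\eta(t)=\eta_\infty(\mathcal T_t)+O(1/t), \tag{6}
$$

*with an exponentially small error if $\mathcal L$ is diagonalizable. In both cases $\eta_+=\limsup\eta(t)$ and $\eta_-=\liminf\eta(t)$. Moreover:*

*(i) If $\eta_+<c<1$, there is a time $t_*$ after which $\rho_2(t)\to\rho_1(t)$, and every convex monotone obeys*

$$
M(\rho_1(t))\le c\,M(\rho_2(t))\qquad\text{for all }t\ge t_*. \tag{7}
$$

*(ii) If $\eta_+>1$, one regular monotone satisfies $M(\rho_1(t))>M(\rho_2(t))$ on a set of times of positive lower density. If $\eta_->1$, it can be chosen to do so at all large times.*

*(iii) If $\eta_-<1<\eta_+$, the times at which conversion is possible and those at which it is impossible both have positive lower density.*

*(iv) If there is only one free state, Eq. (7) holds for all regular monotones, with some common $c<1$ and $t_*$, if and only if $\eta_+<1$.*

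Replacing $X_1$ by $sX_1$, $s>0$, multiplies $\eta_\pm$ by $s$. For fixed $\rho_2$, the theorem therefore decides eventual convertibility for all but at most one state on each ray $\pi_1+sX_1$.

We say that two resourceful states show a *complete* Mpemba effect if, for some $c<1$ and $t_*$, every convex monotone satisfies both $M(\rho_2)\le cM(\rho_1)$ and Eq. (7).

When $\mathscr O$ consists of all channels in an affine space, Eq. (5) is a semidefinite program, as is convertibility at a fixed time [16]. With $J$ the Choi matrix,

$$
\eta_\infty(\mathcal T)=\min\{c\ge 0:\ J(\mathcal T\Delta\mathcal T^{-1})+c\,\mathbb 1\otimes\pi_1\ge0,\ \Delta\in\mathscr I_\infty\}. \tag{8}
$$

If $\mathbb T\subset\mathscr O$, conjugation leaves $\gamma$ unchanged and $\eta_-=\eta_+$. This covers Davies maps in the theories of athermality, since for them $\mathcal L_o=-i[H,\cdot\,]$.

### C. The Index in Terms of Modes

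In the standard theories, $\mathscr I_\infty$ can be read off from the modes of asymmetry [17,18]. A *sector* is an isotypic component of the operator space under $G$. The *resourceful sectors* are the nontrivial ones and, in the theories that fix $\pi$, the traceless part of the trivial one. We write $\rho^{(\mu)}$ for the component in resourceful sector $\mu$. Each $\|\rho^{(\mu)}\|_1$ is a convex monotone, because free operations commute with the sector projections and contract the trace norm.

Let $\mathscr C$ be the complex algebra generated by the $\mathcal U_g$ and, in the theories that fix $\pi$, by $\mathcal R_\pi$. Define

$$
\mathscr Z_t=\{(e^{t\mathcal L_d}\mathcal C[\rho_2],\ e^{t\mathcal L_d}\mathcal C[X_1]):\mathcal C\in\mathscr C\}. \tag{9}
$$

For Abelian $G$, consider each resourceful sector populated by at least one of the two states. Find the slowest term $t^ke^{-\Gamma t}$ that occurs in $e^{t\mathcal L_d}[\rho_1^{(\mu)}]$ or $e^{t\mathcal L_d}[\rho_2^{(\mu)}]$. Call its operator coefficients $A_1^{(\mu)}$ and $A_2^{(\mu)}$. One of them may vanish.

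**Theorem 3.** *In a standard theory, assume (A1) with $\pi_1$ of full rank. The subspaces $\mathscr Z_t$ have a limit $\mathscr Z_\infty$, and*

$$
\mathscr I_\infty=\{\Delta\in\mathscr V:\Delta[Y]=Y'\ \text{for all }(Y,Y')\in\mathscr Z_\infty\}. \tag{10}
$$

*For Abelian $G$ this becomes*

$$
\mathscr I_\infty=\{\Delta\in\mathscr V:\Delta[\pi_2]=0,\ \ \Delta[A_2^{(\mu)}]=A_1^{(\mu)}\ \text{for all }\mu\}. \tag{11}
$$

*In that case $\eta_+=0$ if and only if every $A_1^{(\mu)}$ vanishes, and $\eta_+=\infty$ if and only if some $A_2^{(\mu)}$ vanishes.*

The proof is in Appendix D. Every populated sector contributes a constraint, however quickly it decays.

Suppose that in each sector both coefficients are multiples of one eigenmode $r_\mu$. The constraints then read $\Delta[r_\mu]=z_\mu r_\mu$, where $z_\mu$ is the ratio of the two overlaps. They are invariant under $\mathbb T$, so $\eta_-=\eta_+$. Contractivity of the trace norm gives $\eta_+\ge\max_\mu|z_\mu|$. The criterion of Ref. [6] tests only one of these ratios. The first example below shows that even testing each of them is insufficient.

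## III. The thermal Mpemba effect

For Gibbs-preserving channels there is a single resourceful sector. A strong Mpemba effect, in which $\rho_1$ relaxes at a strictly faster rate, therefore has index zero. All monotones of this theory are ordered after a common time, including the Petz–Rényi divergences used in Ref. [6]. For classical chains with detailed balance, Eq. (11) asks for a Gibbs-preserving stochastic matrix between the slowest components. Away from the threshold, this is the criterion of Ref. [7].

For thermal operations there is one sector per Bohr frequency, and the answer can be different. In the single-qubit Davies example of Ref. [6], $\rho_1$ has no coherence but has the larger population imbalance. Its index is zero for Gibbs-preserving channels. The population sector is one-dimensional, however, so the ratio of the imbalances never changes. By Theorem 1, some regular monotone of thermal operations never crosses.

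### A. Example 1: An Exact Threshold for Thermal Operations

Take two qubits with gap $\omega$ and Gibbs state $\tau=\mathrm{diag}(p,q)$, where $q/p=e^{-\beta\omega}$. Independent Davies maps relax their populations at rates $\Gamma_s<\Gamma_f$, and their coherences at half these rates. With the slow qubit written first, let

$$
\rho_1=\tfrac12(\sigma_1\otimes\tau+\tau\otimes\xi),\qquad
\rho_2=\tfrac12(\sigma_2\otimes\tau+\tau\otimes\tau). \tag{12}
$$

Suppose that $\xi$ and $\sigma_2$ both have nonthermal populations and nonzero coherence. Let $z_0\in\mathbb R$ and $z_1\in\mathbb C$ be the ratios of the population imbalance and coherence of $\sigma_1$ to those of $\sigma_2$.

Equation (11) requires $\Delta[r_\mu\otimes\tau]=z_\mu\, r_\mu\otimes\tau$ for $r_0=\sigma^z$ and $r_1=|0\rangle\langle1|$. Appending and discarding a thermal qubit are free, so the problem reduces to one qubit. For a qubit, every covariant Gibbs-preserving channel is a limit of thermal operations [19,20].

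A covariant Gibbs-preserving qubit map multiplies $r_0$ by some $\lambda$ and $r_1$ by some $\zeta$. Its Choi matrix is positive exactly when

$$
\lambda\le1,\qquad
\begin{pmatrix}p+\lambda q&\zeta\\ \zeta^*&q+\lambda p\end{pmatrix}\ge0 .
$$

Substituting $\lambda=z_0/c$ and $\zeta=z_1/c$ and minimizing $c$ gives

$$
\eta_\pm=\max\Big\{z_0,\ \sqrt{z_0^2\sinh^2\beta\omega+4|z_1|^2\cosh^2(\beta\omega/2)}-z_0\cosh\beta\omega\Big\}. \tag{13}
$$

It remains to check the initial order. Discard the slow qubit of $\rho_1-\tau\otimes\tau$, rescale the modes of $\xi-\tau$ to those of $\sigma_2-\tau$, and append $\tau$. This defines an element of $\mathscr V$ that sends $\rho_1$ to $\rho_2-\tau\otimes\tau$. For $\sigma_2$ close enough to $\tau$ it has $\gamma<1$. The effect is then complete if and only if Eq. (13) is less than one.

For $z_0=0$ the condition is

$$
|z_1|<\frac{1}{2\cosh(\beta\omega/2)} .
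$$

The overlap criterion asks only for $|z_1|<1$. The true threshold is at most one half, and it is exponentially small at low temperature.

### B. Example 2: A Driven Ring

Let a particle hop around three sites with jump operators $|n+1\rangle\langle n|$, and let the unital channels be free. Take diagonal states for which $\rho_2(t)-\mathbb 1/3$ has entries

$$
x_n(t)=a\,e^{-3t/2}\cos\big(2\pi n/3-\sqrt3\,t/2\big),
$$

and $\rho_1(t)-\mathbb 1/3$ has entries $-z\,x_n(t)$, with $z>0$ and small $a>0$.

Convertibility is now majorization, which in three dimensions compares only the largest and smallest entries. Hence $\eta(t)=z\max\{u,1/u\}$ with $u=-\min_nx_n/\max_nx_n$. The ratio $u$ sweeps the interval $[1/2,2]$ periodically, so $\eta_-=z$ and $\eta_+=2z$.

For $1/2<z<1$, the state $\rho_1$ has the smaller overlap, yet convertibility is gained and lost forever. This realizes case (iii), which cannot occur for a real spectrum.

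## IV. The symmetry Mpemba effect

### A. Example 1: A Dephasing Qubit

Consider pure dephasing at rate $\Gamma$, with $G=\mathrm U(1)$ generated by $\sigma^z$. For a Bloch vector $(x,0,z)$, the relative entropy of asymmetry is

$$
M=f(x^2+z^2)-f(z^2),\qquad f(u)=\sum_{k\ge1}\frac{u^k}{2k(2k-1)} .
$$

The function $f$ is convex, with $f(0)=0$, $f(1)=\ln2$ and $f'(z^2)=\mathrm{artanh}(z)/(2z)$. Give $\rho_1$ the Bloch vector $(0.40,0,0.9)$ and $\rho_2$ the Bloch vector $(0.41,0,0)$. Convexity yields

$$
M(\rho_1(t))\ge0.16\,\frac{\ln19}{3.6}\,e^{-2\Gamma t}>0.13\,e^{-2\Gamma t},\qquad
M(\rho_2(t))\le0.41^2\,(\ln2)\,e^{-2\Gamma t}<0.12\,e^{-2\Gamma t}.
$$

Thus $\rho_1$ is more asymmetric and has the smaller overlap with the resourceful modes, but the curves never cross. This contradicts the criterion of Ref. [6] in its stated generality. The derivation there assumes a unique steady state, whereas here $\pi_1\ne\pi_2$. Equations (1) and (11) retain both limits.

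### B. Example 2: Tilted Ferromagnets

The usual initial states for the symmetry Mpemba effect are $(\cos\frac\theta2|0\rangle+\sin\frac\theta2|1\rangle)^{\otimes N}$ [5,6]. The $\mathrm U(1)$ sector of maximal charge is spanned by the single operator $|0\cdots0\rangle\langle1\cdots1|$. It is therefore an eigenmode of every covariant generator, with some eigenvalue $\lambda$, and

$$
\|\rho_\theta^{(N)}(t)\|_1=\big(\tfrac12\sin\theta\big)^N e^{t\,\mathrm{Re}\,\lambda}. \tag{14}
$$

For $0\le\theta_2<\theta_1\le\pi/2$, conversion is impossible at every time. The norm in Eq. (14) vanishes on many asymmetric states, but Theorem 1 supplies a regular monotone that never crosses either.

Hence no covariant dynamics satisfying (A1) gives a monotone-independent effect for these states. This is compatible with agreement within particular families of monotones [11]. It does not address quenches in which the environment is also tilted, since their reduced dynamics need not be covariant.

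## V. A unified condition for complete Mpemba effects

The obstructions found for the Davies qubit and the tilted ferromagnets have the same origin, namely a sector with only one decay rate. The next result, proved in Appendix E, characterizes the generators for which this obstruction cannot be avoided.

**Theorem 4.** *In a standard theory, with $G$ Abelian or not, let the free dynamics $e^{t\mathcal L}$ take every state to the same full-rank state $\pi$. Some pair of states shows a complete Mpemba effect if and only if, on at least one resourceful sector, $\mathcal L$ has two eigenvalues with different real parts or a nontrivial Jordan block.*

Differences between the rates of different sectors, which drive the Markovian circuit example of Ref. [6], can make particular monotones cross. On their own they never produce a complete effect. For instance, none exists for a single qubit with nonzero gap under thermal operations. None exists for a single spin under $\mathrm{SU}(2)$-covariant dynamics either, since Schur's lemma makes $\mathcal L$ a scalar on each sector.

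## VI. Conclusion

The late-time order of all resource monotones is governed by one index with a sharp threshold at one. For athermality and asymmetry, it tests whether a single free operation can match the slowest components of the two states in all sectors simultaneously. This replaces the overlap criterion of Ref. [6] and extends the classical criterion of Ref. [7] to convex quantum resource theories with arbitrary spectra.

Several cases remain open. The index does not decide eventual convertibility at $\eta_+=1$. Assumption (A2) excludes rank-deficient steady states, including zero temperature, and we have not treated non-Markovian dynamics. When a resource vanishes at a finite time, as entanglement can, a late-time criterion does not say which state loses it first. For thermal operations, we have characterized zero and infinite indices in general, but evaluated intermediate values only in Eq. (13).

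## Appendix A: Thermal operations near complete thermalization

We prove Lemma 1. The Choi matrix of $\mathcal R$ is $\mathbb 1\otimes\pi_1>0$. Every small Hermiticity-preserving, trace-annihilating perturbation of $\mathcal R$ is therefore a channel. This proves all claims for theories defined by affine constraints.

Thermal operations with their limits form a compact convex semigroup of covariant Gibbs-preserving channels [20]. They lie in $\mathcal R+\mathscr V'$, where $\mathscr V'$ is the space described in the lemma. Suppose that $\mathcal R$ is not an interior point relative to $\mathcal R+\mathscr V'$. Then a nonzero real linear functional $\ell$ on $\mathscr V'$ satisfies $\ell(\Phi-\mathcal R)\le0$ for every thermal operation $\Phi$. We show that $\ell=0$.

*Nonzero frequencies.* Let $[H,A]=\omega A$ and $[H,B]=\omega B$ with $\omega\ne0$. Take a copy of the system as the bath. The interaction $K=A^\dagger\otimes B+A\otimes B^\dagger$ conserves energy. Applying $e^{-isK}$ and then a swap gives the thermal operation

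$$
\Phi_s[X]=\mathrm{Tr}_1\big[e^{-isK}(X\otimes\pi)e^{isK}\big]
=\mathcal R[X]+s\big(\mathrm{Tr}[A^\dagger X]B'+\mathrm{Tr}[AX]B'^\dagger\big)+O(s^2).
$$

Here $B'=-i[B,\pi]=-i(1-e^{-\beta\omega})B\pi$. Since $s$ takes both signs, $\ell$ vanishes on the first-order term. The map $B\mapsto B'$ is a bijection of the sector $\omega$. These terms therefore span the part of $\mathscr V'$ supported on nonzero frequencies.

*Zero frequency.* Let $a\perp a'$ and $b\perp b'$ be two pairs of normalized energy eigenvectors. Take as the bath a copy of the system and a qubit with energies $0$ and $E_a+E_b-E_{a'}-E_{b'}$. Denote the qubit's Gibbs weights by $\tau_0$ and $\tau_1$.

Exchange the degenerate vectors $|a,b,0\rangle$ and $|a',b',1\rangle$, leaving their orthogonal complement fixed. Then swap the system with its copy and discard the bath. The result is

$$
\Phi[X]=\mathcal R[X]+w\left(\frac{\langle a|X|a\rangle}{\pi_a}-\frac{\langle a'|X|a'\rangle}{\pi_{a'}}\right)\big(|b'\rangle\langle b'|-|b\rangle\langle b|\big),
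$$

where $\pi_a=\langle a|\pi|a\rangle$ and $w=\pi_a\pi_b\tau_0=\pi_{a'}\pi_{b'}\tau_1>0$.

To verify this, use a product eigenbasis that contains the exchanged vectors. The diagonal entries of the input give the displayed formula. An off-diagonal entry has different system labels and equal bath labels, so the exchange moves at most one of its two vectors. If neither moves, the entry vanishes on tracing out the original system. If one moves, it vanishes on tracing out the qubit.

Repeating the construction with $b$ and $b'$ interchanged gives a negative multiple of $\Phi-\mathcal R$. Hence $\ell(\Phi-\mathcal R)=0$.

The operators $|a\rangle\langle a|/\pi_a-|a'\rangle\langle a'|/\pi_{a'}$ span the Hermitian operators $A$ that commute with $H$ and satisfy $\mathrm{Tr}[A\pi]=0$. The operators $|b'\rangle\langle b'|-|b\rangle\langle b|$ span the traceless Hermitian operators that commute with $H$. The maps $\Phi-\mathcal R$ thus span the zero-frequency part of $\mathscr V'$. So $\ell=0$, a contradiction. ∎

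## Appendix B: Construction of a monotone that does not cross

We prove Theorem 1. For $s\ge0$ define

$$
M_s(\sigma)=\min_{\Phi\in\mathscr O}\|\sigma-\Phi[\rho_2(s)]\|_1 .
$$

This is the distance to a compact convex set that contains $\mathscr F$ and is invariant under $\mathscr O$. It is therefore a continuous convex monotone, bounded by 2. It vanishes at $\rho_2(t)$ for $t\ge s$, and

$$
|M_s(\sigma)-M_t(\sigma)|\le\|\rho_2(s)-\rho_2(t)\|_1 .
$$

The function $t\mapsto M_t(\rho_1(t))$ is continuous and positive on $S$. It is thus bounded away from zero on each compact set $S\cap[k,k+1]$. Subdividing each unit interval finely enough gives a grid $0=s_0<s_1<\cdots$ tending to infinity, and numbers $0<\delta_n\le1$, such that

$$
M_{s_n}(\rho_1(t))\ge\delta_n\qquad\text{for }t\in S\cap[s_n,s_{n+1}].
$$

Set $w_0=1$, $w_{n+1}=w_n\delta_n/8$ and $M=\sum_nw_nM_{s_n}$. The series converges uniformly to a continuous convex monotone. For $t\in S\cap[s_n,s_{n+1}]$,

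$$
M(\rho_2(t))\le2\sum_{m>n}w_m\le\tfrac27\,w_n\delta_n<M(\rho_1(t)).
$$

Finally, if $M(\sigma)=0$, then $\sigma=\Phi_n[\rho_2(s_n)]$ for some free $\Phi_n$ and every $n$. A convergent subsequence gives $\sigma=\Phi[\pi_2]\in\mathscr F$. Hence $M$ is regular. ∎

## Appendix C: Asymptotics of convertibility

### 1. The Limit of the Affine Spaces

We use the standard description of linear flows on Grassmannians through the Jordan decomposition [21], and prove the part we need.

**Lemma 2.** *Let $\mathcal B$ be a linear operator with real spectrum and let $\mathscr W$ be a subspace. The orthogonal projectors onto $e^{t\mathcal B}\mathscr W$ converge as $t\to\infty$. The error is $O(1/t)$, and it is exponentially small if $\mathcal B$ is diagonalizable.*

*Proof.* For a basis $v_1,\dots,v_m$ of $\mathscr W$, expand

$$
e^{t\mathcal B}v_1\wedge\dots\wedge e^{t\mathcal B}v_m=\sum_{\kappa,k}t^ke^{\kappa t}\,w_{\kappa,k}.
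$$

The sum is finite and every $\kappa$ is real. Take the lexicographically largest $(\kappa,k)$ with $w_{\kappa,k}\neq0$, and divide by $t^ke^{\kappa t}$. The quotient converges to $w_{\kappa,k}$ at the stated rate. Decomposable vectors form a closed set, so $w_{\kappa,k}$ represents an $m$-dimensional subspace. The projector onto a subspace depends smoothly on its nonzero wedge vector. ∎

The space $\mathscr V$ is preserved by composition with free operations on either side, so it is an algebra. It contains $\mathcal L=\lim_{t\downarrow0}(e^{t\mathcal L}-\mathrm{id})/t$.

The spectrum of $\mathcal L$ is closed under conjugation and contains zero. By Hermite interpolation, $\mathcal L_o$ and $\mathcal L_d$ are real polynomials in $\mathcal L$ without constant term. They therefore lie in $\mathscr V$ and annihilate $\pi_1$ and $\pi_2$. Conjugation by their exponentials preserves $\mathscr V$, and

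$$
\mathscr I_t=e^{t\mathcal L_d}\,\mathscr I_0\,e^{-t\mathcal L_d},\qquad
\eta(t)=\min_{\Delta\in\mathscr I_t}\gamma(\mathcal T_t\Delta\mathcal T_t^{-1}). \tag{C1}
$$

Conjugation of free operations by the dynamics also underlies the approach of Ref. [9].

Apply Lemma 2 on $\mathscr V\oplus\mathbb R$, with

$$
\mathcal B(\Delta,s)=([\mathcal L_d,\Delta],0),\qquad
\mathscr W=\{(\Delta,s):\Delta[\rho_2]=sX_1\}.
$$

The operator $\mathcal B$ has real spectrum and is diagonalizable if $\mathcal L$ is. The slice $s=1$ of $e^{t\mathcal B}\mathscr W$ is $\mathscr I_t$. We define $\mathscr I_\infty$ as the same slice of the limit subspace. Let $\epsilon_t$ be the distance between the projectors onto $e^{t\mathcal B}\mathscr W$ and onto its limit.

Take $(\Delta,1)$ in either subspace, with $\|\Delta\|\le R$. Its projection $(\Delta',s)$ onto the other subspace differs from it by at most $(R+1)\epsilon_t$. For large $t$ we can divide by $s$. This proves the following property.

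**(P)** For each $R$ and all large $t$, every point of norm at most $R$ in one of $\mathscr I_t$, $\mathscr I_\infty$ lies within $C_R\,\epsilon_t$ of a point of the other, where $C_R$ is a constant.

### 2. Proof of Theorem 2

The functions $\gamma_{\mathcal T}(\Delta)=\gamma(\mathcal T\Delta\mathcal T^{-1})$ are sublinear. By (A2) and the compactness of $\mathscr O$ and $\mathbb T$, there are constants $a,b>0$ with

$$
a\|\Delta\|\le\gamma_{\mathcal T}(\Delta)\le b\|\Delta\|\qquad\text{for all }\mathcal T\in\mathbb T .
$$

In particular, each $\gamma_{\mathcal T}$ is $b$-Lipschitz.

If $\mathscr I_\infty$ is empty, (P) shows that $\mathscr I_t$ eventually avoids every ball. Hence $\eta(t)$ tends to infinity.

Otherwise, (P) shows that $\mathscr I_t$ contains points of bounded norm for large $t$. All minimizers in Eqs. (5) and (C1) then lie in one fixed ball. Applying (P) to these minimizers gives $|\eta(t)-\eta_\infty(\mathcal T_t)|=O(\epsilon_t)$, which is Eq. (6). The function $\eta_\infty$ is continuous because it is the minimum of a jointly continuous function over a fixed compact set.

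By the Kronecker–Weyl theorem, $\mathcal T_t$ is equidistributed in $\mathbb T$. It visits each nonempty open subset with positive lower density. This gives the formulas for $\eta_\pm$ and proves (iii).

For (i), we have $\eta(t)\le c$ at large times. Equation (3) then gives both convertibility and Eq. (7).

For (ii), choose $1<c<\eta_+$ and a large $t_0$. The set $S=\{t\ge t_0:\eta_\infty(\mathcal T_t)\ge c\}$ is closed and has positive lower density. On it $\eta(t)>1$, so Theorem 1 applies. If $\eta_->1$, choosing $c<\eta_-$ makes $S$ a half-line.

For (iv), sufficiency is (i). For necessity, let $\mathscr F=\{\pi\}$ and suppose that $\eta(t)>c$. Then $\rho_1(t)-\pi$ lies outside the compact convex set $c\,(\mathscr O[\rho_2(t)]-\pi)$. Choose a Hermitian $W$ whose expectation is strictly larger at the point than on the set. Following Ref. [15], put

$$
M_W(\sigma)=\max_{\Phi\in\mathscr O}\mathrm{Tr}\big[W(\Phi[\sigma]-\pi)\big].
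$$

This is a continuous convex monotone with $M_W(\rho_1(t))>c\,M_W(\rho_2(t))$. Adding a small multiple of $\|\sigma-\pi\|_1$ makes it regular and preserves the inequality. Equation (7) for all regular monotones therefore forces $\eta_+\le c$. ∎

## Appendix D: The limit space in the standard theories

We prove Theorem 3. The limit $\mathscr Z_\infty$ exists by Lemma 2. By Lemma 1, $\mathscr V$ consists of the Hermiticity-preserving, trace-annihilating maps that commute with $\mathscr C$. Thus $\Delta\in\mathscr V$ belongs to $\mathscr I_t$ exactly when its graph contains $\mathscr Z_t$. Passing to the limit with (P) proves the inclusion $\subset$ in Eq. (10). In particular, both sides are empty if $\mathscr Z_\infty$ is not a graph.

Suppose now that $\mathscr Z_\infty$ is the graph of a linear map $F_\infty$ on some subspace. Being a graph is an open condition, so for large $t$ the space $\mathscr Z_t$ is the graph of a map $F_t$. Let $P_t$ project orthogonally onto its domain, in the inner product

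$$
\langle X,Y\rangle=\mathrm{Tr}\big[X^\dagger\pi_1^{-1/2}Y\pi_1^{-1/2}\big].
$$

Convergence of the graphs implies that $P_t$ and $F_tP_t$ converge to $P_\infty$ and $F_\infty P_\infty$.

In this inner product the $\mathcal U_g$ are unitary, $\mathcal R$ is self-adjoint, and Hermitian conjugation is antiunitary. The space $\mathscr Z_t$ is invariant under $\mathscr C$ and under Hermitian conjugation, so $P_t$ and $F_tP_t$ commute with both. The range of $F_t$ is traceless. For every $\Delta\in\mathscr V$ we therefore have

$$
\Delta_t=F_tP_t+\Delta(\mathrm{id}-P_t)\in\mathscr I_t .
$$

By (P), the limit of $\Delta_t$ lies in $\mathscr I_\infty$, which is thus nonempty. If the graph of $\Delta$ contains $\mathscr Z_\infty$, that limit is $\Delta$ itself. This proves Eq. (10).

For Abelian $G$, the algebra $\mathscr C$ is spanned by the projectors onto the resourceful sectors and onto the span of the free states. Hence $\mathscr Z_t$ is a direct sum of lines lying in independent invariant subspaces. The line in sector $\mu$ converges to the span of $(A_2^{(\mu)},A_1^{(\mu)})$. The remaining line converges to the span of $(\pi_2,0)$. This proves Eq. (11).

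The limit is a graph exactly when no $A_2^{(\mu)}$ vanishes. Finally, $\eta_+=0$ exactly when $0\in\mathscr I_\infty$, which means that every $A_1^{(\mu)}$ vanishes. ∎

## Appendix E: Existence of complete Mpemba effects

We prove Theorem 4. Its spectral condition says that $\mathcal L_d$ is not a scalar on some resourceful sector.

*Necessity.* Suppose that $\mathcal L_d$ is a scalar on every resourceful sector and that a pair shows a complete effect. Choose $\mu$ with $\rho_2^{(\mu)}\ne0$. Then

$$
\frac{\|\rho_1^{(\mu)}(t)\|_1}{\|\rho_2^{(\mu)}(t)\|_1}
=\frac{\|\mathcal T_t[\rho_1^{(\mu)}]\|_1}{\|\mathcal T_t[\rho_2^{(\mu)}]\|_1}.
$$

This ratio starts at or above $1/c>1$. The map $\mathcal T_t$ returns arbitrarily close to the identity at arbitrarily late times, so the ratio cannot remain at or below $c$. This contradicts Eq. (7).

*Sufficiency.* Take a resourceful sector on which $\mathcal L_d$ is not a scalar. The Hermitian operators in the sum of this sector and its conjugate form a real representation of $G$. Its irreducible subrepresentations are all isomorphic, and $\mathcal L_d$ commutes with $G$. We choose two distinct irreducible subrepresentations $S_1,S_2$ and an isomorphism $\iota:S_2\to S_1$ as follows.

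- **Two rates.** Suppose $\mathcal L_d$ has eigenvalues $-\Gamma_1<-\Gamma_2$ on this space. Choose $S_i$ inside the corresponding eigenspaces, and choose any isomorphism $\iota$.
- **One rate.** Otherwise $\mathcal L_d=-\Gamma+\mathcal N$ with $\mathcal N\ne0$ nilpotent. Choose $S_2$ in an invariant complement of $\ker\mathcal N$ within $\ker\mathcal N^2$. Put $S_1=\mathcal NS_2$ and $\iota=\mathcal N|_{S_2}$.

Let $\Pi_i$ be an equivariant projection onto $S_i$ that annihilates $\pi$ and the other subrepresentation. Both $S_i$ consist of traceless operators. By Lemma 1, the maps $\Pi_1$, $\iota\Pi_2$ and $\iota^{-1}\Pi_1$ lie in $\mathscr V$.

Pick a nonzero $Y\in S_2$ and set

$$
\rho_1=\pi+\varepsilon\,\iota Y,\qquad \rho_2=\pi+\varepsilon\delta\,Y .
$$

These are resourceful states for small $\varepsilon,\delta>0$. The map $\delta\,\iota^{-1}\Pi_1$ sends $\rho_1$ to $\rho_2-\pi$, and it has $\gamma<1$ for small $\delta$. As in Eq. (3), there is then a $c<1$ with $M(\rho_2)\le cM(\rho_1)$ for every convex monotone.

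With two rates, $\mathscr I_t$ contains $\delta^{-1}e^{-(\Gamma_1-\Gamma_2)t}\,\iota\Pi_2$. With one rate, $e^{t\mathcal L_d}[Y]=e^{-\Gamma t}(Y+t\,\iota Y)$, so $\mathscr I_t$ contains $(\delta t)^{-1}\Pi_1$. Both maps tend to zero. Hence $\eta_+=0$, and Theorem 2(i) completes the proof. ∎
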